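\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathcal T}}
\newcommand\fA{{\mathfrak A}}
\newcommand\fN{{\mathfrak N}}
\newcommand\fU{{\mathfrak U}}
\newcommand\fV{{\mathfrak V}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fd{{\mathfrak d}}
\newcommand\ft{{\mathfrak t}}
\newcommand\gen[1]{{\langle#1\rangle}}
\newcommand\tv[2]{{#1\otimes#2}}

\begin{document}
\title{Automorphisms of soluble relatively free groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every automorphism of a relatively free group of
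  infinite rank lifts to the free group, provided that some term of its
  lower central series is soluble of finite exponent and has nilpotent
  subgroups of bounded class. This applies to varieties of arbitrary
  Fitting length, and to the variety generated by the lamplighter group
  $K\wr\Z$ for every finite soluble group $K$.

  The lifting problem for a general soluble variety remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $\fV$ be a variety of groups, let $F$ be a free group, and let
$G=F/\fV(F)$ be the corresponding relatively free group. An
automorphism of $G$ is \emph{tame} if it is induced by an automorphism
of $F$. In finite rank, non-tame automorphisms already occur in free
nilpotent groups of class $3$, by Andreadakis~\cite{andreadakis}; they
can be detected by the trace of their Jacobian matrix~\cite{bglm}. In
infinite rank, one may hope to compensate such an obstruction on other
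generators. This leads to two problems:
\begin{enumerate}
\item\label{pb:1} For which varieties, and in particular for which
  soluble ones, are all automorphisms tame in infinite rank?
\item\label{pb:2} For which varieties does every \emph{primitive
    system} (part of a basis) in finite rank lift to a primitive system
  of a free group of larger rank?
\end{enumerate}
We write $\fA$, $\fA_m$ and $\fN_s$ for the varieties of abelian
groups, abelian groups of exponent dividing $m$, and nilpotent groups of
class at most $s$.

Ad~\eqref{pb:1}, Bryant and Macedo\'nska~\cite{bm} prove tameness for
nilpotent varieties. Bryant and Groves~\cite{bg:metabelian} treat $\fA^2$
and the other products of two abelian varieties, and Bryant and
Gupta~\cite{bgupta} the varieties between $\fA^2$ and $\fN_s\fA$. The
most general result I know of is due to Bryant and Roman'kov~\cite{br},
and covers all subvarieties of $\fN_s\fA$. In the other direction,
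Bryant and Groves~\cite{bg:relfree} find a non-tame automorphism in the
variety generated by any finite non-abelian simple group. These results
are surveyed in~\cite{romankov}.

Ad~\eqref{pb:2}, Bryant and Roman'kov~\cite{br} give a positive answer
for subvarieties of $\fN_s\fA$, with an explicit bound on the rank.

\subsection{Main results}
The positive results just quoted all concern groups of Fitting length at
most $2$. Ours put no bound on it. Throughout the text,
\begin{quote}
  $\fU$ is a soluble variety of finite exponent whose nilpotent groups
  have bounded class.
\end{quote}
\begin{mainthm}\label{thm:A}
  Let $\fV$ be a subvariety of $\fU\fN_s$, for some $s$. Then every
  automorphism of a free group of infinite rank in $\fV$ is tame.
\end{mainthm}
Examples are the products $\fA_{m_1}\cdots\fA_{m_r}\fN_s$ with
$m_1,\dots,m_r\ge1$ pairwise coprime, and the variety generated by
$K\wr\Z$ for $K$ finite and soluble. The solubility of $\fU$ cannot be
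omitted, since the varieties of~\cite{bg:relfree} satisfy the two other
conditions.

\begin{mainthm}\label{thm:B}
  For $\fV$ as in Theorem~\ref{thm:A}, every primitive system of a free
  group of finite rank $r$ in $\fV$ is induced by a primitive system of
  a free group of some finite rank $r'\ge r$.
\end{mainthm}

I have not been able to solve Problem~\eqref{pb:1} for all soluble
varieties; for instance $\fA^3$ is not covered. Part of the proof is
nevertheless general. It rests on the following fact, in which the
\emph{complements} of a finite set $Y$ of generators are the images of
the subgroup generated by the other generators under finite sequences of
Nielsen moves fixing $Y$.
\begin{mainthm}\label{thm:C}
  Let $G$ be any soluble relatively free group of countably infinite
  rank, and let $Y$ be a finite subset of its basis. Then each term of
  the derived series of $G$ is generated by its intersections with the
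  complements of $Y$.
\end{mainthm}

\subsection{Main points}
We climb a series of verbal subgroups with abelian factors. At each step
we must carry a primitive element $ux$ back to the generator $x$, where
$u$ lies in an abelian normal subgroup $N$. By the easy half of Birman's
criterion~\cite{birman}, some combination $\xi$ of Fox derivatives takes
the value $1$ on $ux$. If we can find $w\in N$ with
$\partial w/\partial x=0$ and $\xi(w)=\xi(u)$, then two transvections
lead from $ux$ through $wx$ to $x$.

Theorem~\ref{thm:C} lets us imitate enough transvections by tame
automorphisms. The computation with commutators of square-zero
endomorphisms is modelled on that of Suslin~\cite{suslin} for elementary
matrices; see also~\cite{bachmuth-m}.

To find $w$, we must write certain idempotents as a \emph{single} value
of a derivation that involves only new generators. This comes down to a
matching problem on a Stone space, which we solve with the augmenting
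paths of Hopcroft and Karp~\cite{hk}. Such paths were used for Borel
matchings by Elek and Lippner~\cite{el}, and for actions of groups of
subexponential growth by Downarowicz and Zhang~\cite{dz}. Our groups may
have exponential growth, so we also exploit large orbits of a normal
subgroup, in the spirit of Naryshkin~\cite{naryshkin}.

\subsection{Plan}
\S\ref{ss:flp} recalls the finitary lifting property, and \S\ref{ss:fox}
sets up the differential calculus. \S\ref{ss:mobile} and
\S\ref{ss:transv} deal with complements and transvections, in arbitrary
varieties. \S\ref{ss:match} solves the matching problem, and
\S\ref{ss:remote} applies it to idempotents. The main theorems are
proven in \S\ref{ss:proofs}, and \S\ref{ss:examples} gives examples and
indicates the limits of the method.

\section{Finitary lifting}\label{ss:flp}
We write $[g,h]=ghg^{-1}h^{-1}$ and ${}^gh=ghg^{-1}$. Let $X$ be a basis
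of $F$; its elements are called \emph{letters}, and are identified with
their images in $G$. An automorphism of $F$ is \emph{finitary} if it
fixes all but finitely many letters.

A variety has the \emph{finitary lifting property} if the following
holds for every infinite $X$. Let $\Gamma,\Delta\subset X$ be disjoint,
with $\Delta$ finite and $X\setminus(\Gamma\cup\Delta)$ infinite, and let
$\alpha$ be an automorphism of $G$ fixing $\Gamma$ pointwise. Then there
is a finitary automorphism of $F$ that fixes $\Gamma$ pointwise and
whose action on $G$ agrees with $\alpha$ on $\Delta$.

\begin{thm}[\cite{bm}]\label{thm:bm}
  Nilpotent varieties have the finitary lifting property. If a variety
  has this property, then all automorphisms of its free groups of
  infinite rank are tame.
\end{thm}

From now on $X$ is countably infinite. For finite $Y\subset X$, let
$\T_Y$ be the group of automorphisms of $G$ induced by finitary
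automorphisms of $F$ that fix $Y$ pointwise. Given a finite set
$\Gamma\subset X$ and a letter $x\notin\Gamma$, call $g\in G$
\emph{admissible} if $g=\alpha(x)$ for some automorphism $\alpha$ of $G$
that fixes $\Gamma$ pointwise. The set of admissible elements is
$\T_\Gamma$-invariant. We say that \emph{$G$ lifts} if, for all $\Gamma$
and $x$, every admissible element lies in the orbit $\T_\Gamma x$.

\begin{lem}\label{lem:flp}
  The group $G$ lifts if and only if $\fV$ has the finitary lifting
  property.
\end{lem}
\begin{proof}
  One direction is trivial. Assume that $G$ lifts, and consider
  $\Gamma,\Delta,\alpha$ as above, for a basis of any infinite
  cardinality. We may treat the letters of $\Delta$ one at a time, each
  time correcting $\alpha$ and moving the letter to $\Gamma$; so assume
  $\Delta=\{x\}$. Only a finite part $\Gamma_0$ of $\Gamma$ occurs in
  $\alpha(x)$. Killing $\Gamma\setminus\Gamma_0$ yields an automorphism
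  of the relatively free group on the remaining letters, with the same
  value at $x$. It restricts to an automorphism of the subgroup generated
  by a countably infinite set of letters containing
  $\Gamma_0\cup\{x\}$. Lift there, and extend by the identity.
\end{proof}

A \emph{$Y$-complement} is a subgroup $K=\gen B$ of $G$, given with a
basis $B=\sigma(X\setminus Y)$ for some $\sigma\in\T_Y$. It is a retract
of $G$, and is isomorphic to $G$. Since $Y\cup B$ comes from a basis of
$F$, multiplying or conjugating finitely many of its elements by words
in the other ones is induced by a finitary automorphism of $F$.

\begin{lem}[Splicing]\label{lem:splice}
  Let $B_0$ be a finite part of the basis of a $Y$-complement. There is a
  finite set $Y'\supseteq Y$ such that, for every $Y'$-complement with
  basis $B'$, some $Y$-complement has a basis containing $B_0\cup B'$.
\end{lem}
\begin{proof}
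  Say $B_0\subset\sigma(X\setminus Y)$. Take $Y'$ so large that $\sigma$
  fixes $X\setminus Y'$ pointwise, preserves $\gen{Y'}$, and
  $B_0\subset\sigma(Y')$. For $\sigma'\in\T_{Y'}$ we have
  $\sigma'\sigma(X\setminus Y)=\sigma(Y'\setminus Y)\cup\sigma'(X\setminus Y')$.
\end{proof}

\section{Derivations}\label{ss:fox}
Let $N$ be an abelian verbal subgroup of $G$, written additively. Let $C$
be its centralizer, and let $R$ be the image of $\Z G$ in
$\operatorname{End}(N)$. A \emph{derivation} is a map $\xi:G\to R$ with
$\xi(gh)=\xi(g)+g\xi(h)$. Derivations form a right $R$-module.

A derivation may be prescribed arbitrarily on any basis of $G$. Indeed,
define $\xi$ on words. For $u\in N$, the endomorphism that maps each
basis element $y$ to $(\xi(y)u)y$ maps every word $g$ to $(\xi(g)u)g$.
If $g=1$ in $G$, then $\xi(g)u=0$ for all $u$, so $\xi(g)=0$. In
particular each basis has dual Fox derivatives
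$\partial_y$~\cite{fox}, and
\begin{equation}\label{eq:chain}
  \xi(g)=\sum_y\partial_y(g)\,\xi(y).
\end{equation}
Using the basis $\alpha(X)$, we see that for every admissible $g$ there
is a derivation $\xi$ with $\xi(g)=1$ and $\xi(\Gamma)=0$.

Derivations are additive on $C$, and $\xi({}^gc)=g\xi(c)$ for $c\in C$.
They are therefore $R$-linear on $N$. Moreover, for $\rho\in R$ and
$c\in C$ we can choose an element $\rho\cdot c\in C$ with
$\xi(\rho\cdot c)=\rho\,\xi(c)$ for all $\xi$. A direct expansion gives
\begin{equation}\label{eq:comm}
  \xi([a,b])=(a-1)\xi(b)-(b-1)\xi(a)\qquad\text{whenever }[a,b]\in C.
\end{equation}
Let $\ft$ be the additive span of all $\xi(u)$ with $u\in N$; it is a
two-sided ideal of $R$.

\begin{lem}\label{lem:star}
  Let $y$ belong to a basis of $G$, and let $u\in N$ and $c\in C$. Let
  $\theta$ be the endomorphism that maps $y$ to $cy$ and fixes the rest of
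  the basis. Then $u*_yc:=\theta(u)-u\in N$ satisfies
  $\xi(u*_yc)=\partial_y(u)\,\xi(c)$ for every derivation $\xi$.
\end{lem}
\begin{proof}
  Since $\theta$ is the identity modulo $C$, the map $\xi\circ\theta-\xi$
  is a derivation. It takes the value $\xi(c)$ at $y$, and vanishes on
  the rest of the basis.
\end{proof}

Derivations $\delta:G\to N$ form a ring without unit under composition.
Write $1+\delta$ for the endomorphism $g\mapsto\delta(g)g$ of $G$; then
$(1+\delta)(1+\delta')=1+\delta+\delta'+\delta\delta'$. For a derivation
$\xi:G\to R$ and $u\in N$, let $\tv\xi u$ be the derivation
$g\mapsto\xi(g)u$. We have
\begin{equation}\label{eq:prod}
  (\tv\xi u)(\tv\eta v)=\tv\eta{\xi(v)u}.
\end{equation}
If $\xi(u)=0$, we call $1+\tv\xi u$ a \emph{transvection}; its inverse is
$1-\tv\xi u$.

\section{Mobile subgroups}\label{ss:mobile}
\begin{defn}
  A verbal subgroup $U$ of $G$ is \emph{mobile} if, for every finite
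  $Y\subset X$, it is generated by its intersections with the
  $Y$-complements.
\end{defn}

\begin{lem}\label{lem:mobile}
  \begin{enumerate}
  \item $G$ is mobile, and the image of a mobile subgroup in a verbal
    quotient of $G$ is mobile.
  \item Let $W\le U$ be verbal. If $W$ is mobile in $G$ and $U/W$ is
    mobile in $G/W$, then $U$ is mobile.
  \item If $N$ is abelian and mobile and $S$ is mobile, then $mN$ and
    $[S,N]$ are mobile, for all $m\in\Z$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $y\in Y$ and a letter $z\notin Y$, both $z$ and $yz$ lie in
  $Y$-complements; so $G$ is mobile. The rest of (1), and (2), hold
  because $U\cap K$ is the corresponding verbal subgroup of the retract
  $K$. In (3) the case of $mN$ is clear. Since
  $(ab-1)u=(a-1)(bu)+(b-1)u$, the group $[S,N]$ is spanned by the
  $(a-1)u$ with $u\in N$ and $a\in S$ in a $Y$-complement. Given $a$,
  choose $Y'$ by Lemma~\ref{lem:splice}, and write $u$ as a sum of
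  elements of $N$ lying in $Y'$-complements.
\end{proof}

Now let $S$ be a verbal subgroup such that $S'\le C$ and $S/S'$ is mobile
in $G/S'$. Let $\fa$ be the ideal of $R$ generated by all $a-1$ with
$a\in S$, so that $\fa N=[S,N]$. For every finite $Y$, it is generated as
a right ideal by the $a-1$ with $a\in S$ in a $Y$-complement. By
splicing, $\fa^2$ is then generated as a right ideal by the
$(a-1)(b-1)$ with $a,b\in S$ in a common $Y$-complement.

\begin{lem}\label{lem:key}
  Let $K$ be a $Y$-complement, let $a,b\in S\cap K$, and let $w\in N$.
  There are elements $c_j\in S'\cap K$ and derivations $\zeta_j$ such that
  \[\sum_j\zeta_j(c_j)=(a-1)(b-1),\qquad\zeta_j(w)=0,\qquad
    1+\tv{\zeta_j}w\in\T_Y.\]
\end{lem}
\begin{proof}
  Choose a finite part $B_0$ of the basis of $K$ with
  $a,w\in\gen{Y\cup B_0}$. Apply the mobility of $S/S'$ inside
  $K\cong G$. We get $b\equiv b_1\cdots b_r\pmod{S'}$ with
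  $b_j\in S\cap\gen{B_j}$, where $B_j$ is a finite part of the basis of a
  $B_0$-complement in $K$. Thus $Y\cup B_0\cup B_j$ is part of a basis
  $\sigma_jX$ with $\sigma_j\in\T_Y$.

  Define $\zeta_j(k)=k-1$ for $k\in B_j$, and let $\zeta_j$ vanish on the
  rest of that basis. Then $\zeta_j(w)=\zeta_j(a)=0$ and
  $\zeta_j(b_j)=b_j-1$. The map $1+\tv{\zeta_j}w$ conjugates $B_j$ by
  $w^{-1}$ and fixes the rest of the basis, so it belongs to $\T_Y$. Put
  $c_j={}^{b_1\cdots b_{j-1}}[a,b_j]$. By~\eqref{eq:comm} we have
  $\zeta_j(c_j)=(a-1)b_1\cdots b_{j-1}(b_j-1)$, and the sum telescopes.
\end{proof}

\begin{prop}\label{prop:derived}
  Let $S$ be verbal. If $S/S'$ is mobile in $G/S'$, then $S'/S''$ is
  mobile in $G/S''$.
\end{prop}
\begin{proof}
  We may assume $S''=1$, and take $N=S'$. Fix $Y$, and let $N_0$ be the
  span of the intersections of $N$ with the $Y$-complements; it is
  $\T_Y$-invariant. In Lemma~\ref{lem:key}, both $c_j$ and its image
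  $c_j+\zeta_j(c_j)w$ under $1+\tv{\zeta_j}w$ lie in $N_0$. Hence
  $(a-1)(b-1)w\in N_0$ for all $a,b\in S$ in a common $Y$-complement and
  all $w\in N$. It follows that $N_0$ contains $\fa^2N=\gamma_4(S)$.

  For $i=3$ and $i=2$, the group $\gamma_i(S)/\gamma_{i+1}(S)$ is spanned
  by $i$-fold commutators, which are multilinear in arguments from
  $S/S'$. Expand these arguments one after the other, using mobility and
  splicing. We get a sum of commutators each of which lies in a
  $Y$-complement. So $N_0=N$.
\end{proof}

\section{Transvections}\label{ss:transv}
In this \S\ we fix $\Gamma$ and $x$, and assume that $N$ and $S$ are
mobile, with $S'\le C$. Put
\[\fd=\ft\fa^2.\]

\begin{prop}\label{prop:transv}
  Let $\xi$ be a derivation with $\xi(\Gamma)=0$. Let
  $w=\sum_i\tau_iw_i$, with $\tau_i\in\fd$, $w_i\in N$ and $\xi(w_i)=0$.
  Then the transvection $1+\tv\xi w$ agrees on any given finite subset of
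  $G$ with an element of $\T_\Gamma$.
\end{prop}
\begin{proof}
  Choose a finite set $Y_0\supseteq\Gamma$ such that $\gen{Y_0}$ contains
  the given subset and all the $w_i$. Then choose a finite set
  $Y\supseteq Y_0$ such that, for each $y\in Y_0\setminus\Gamma$, we may
  write $\xi(y)=\sum_hn_{y,h}h$ with $n_{y,h}\in\Z$ and $h\in\gen Y$.

  \emph{Step 1: if $v\in N$ lies in a $Y$-complement, then there is a
    derivation $\xi_v$ that agrees with $\xi$ on $\gen{Y_0}$, such that
    $\xi_v(v)=0$ and $1+\tv{\xi_v}v\in\T_\Gamma$.}
  Let $B$ be the basis of the complement, and let $v\in\gen{B_0}$ with
  $B_0\subset B$ finite. For $h\in\gen Y$, let $\partial_y^h$ be the Fox
  derivative relative to the basis
  $Y\cup{}^hB_0\cup(B\setminus B_0)$. It kills $hv\in\gen{{}^hB_0}$, and
  hence kills $Rv$. For $y\in Y_0\setminus\Gamma$, the map
  $1+\tv{\partial_y^h}{hv}$ multiplies $y$ by a word in ${}^hB_0$ and
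  fixes the rest of that basis, so it belongs to $\T_\Gamma$.
  By~\eqref{eq:prod}, any two of the $\tv{\partial_y^h}{hv}$ have product
  zero. We may therefore take $\xi_v=\sum_{y,h}n_{y,h}\partial_y^hh$.

  \emph{Step 2: we may write $w=\sum_j\zeta_j(v_j)w'_j$, where
    $v_j\in N$ lies in a $Y$-complement, $w'_j\in\sum_iRw_i$,
    $\zeta_j(w'_j)=0$ and $1+\tv{\zeta_j}{w'_j}\in\T_Y$.}
  By~\eqref{eq:chain} and the mobility of $N$, the ideal $\ft$ is
  generated as a right ideal by the $\partial_y(u)$ with $u\in N$ in a
  $Y$-complement and $y$ in the basis of that complement. By splicing,
  $w$ is a sum of terms
  \[\partial_y(u)(a-1)(b-1)w'\]
  with $w'\in\sum_iRw_i$, and with $u$, $y$ and $a,b\in S$ in a common
  $Y$-complement $K$. Apply Lemma~\ref{lem:key} to $a,b,w'$, and put
  $v_j=u*_yc_j\in N\cap K$. By Lemma~\ref{lem:star}, the displayed term
  is $\sum_j\zeta_j(v_j)w'$.

  \emph{Step 3.} Put $p_j=\tv{\xi_{v_j}}{v_j}$ and
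  $q_j=\tv{\zeta_j}{w'_j}$. All the $\xi_{v_j}$ vanish on $\sum_iRw_i$.
  Hence $p_j^2=q_j^2=p_jq_j=0$, and $\T_\Gamma$ contains
  \[(1+q_j)(1+p_j)(1-q_j)(1-p_j)=1+q_jp_j
    =1+\tv{\xi_{v_j}}{\zeta_j(v_j)w'_j}.\]
  For the same reason, any two of the $q_jp_j$ have product zero. So
  $\T_\Gamma$ contains $1+\sum_jq_jp_j$, which agrees with
  $1+\tv\xi w$ on $\gen{Y_0}$.
\end{proof}

\begin{lem}\label{lem:push}
  Let $k\ge0$ and $u\in\fa^kN$. Then the $\T_\Gamma$-orbit of $ux$
  contains an element $u'x$ with $u'\in\fa^k\ft\fa^kN$.
\end{lem}
\begin{proof}
  The subgroup $M=\fa^kN$ is mobile by Lemma~\ref{lem:mobile}. Write
  $u=\sum u_j$, with $u_j\in M$ in a $(\Gamma\cup\{x\})$-complement with
  basis $B_j$. Let $\eta_j$ be the Fox derivative at $x$ for the basis
  $\Gamma\cup\{x\}\cup B_j$. Then
  $1+\delta=\prod_j(1-\tv{\eta_j}{u_j})$ belongs to $\T_\Gamma$. Every
  derivation maps $M$ into $\fa^k\ft$. So $\delta(u)\in\fa^k\ft M$, and
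  $\delta(x)\in-u+\fa^k\ft M$ by~\eqref{eq:prod}. Take
  $u'=\delta(u)+\delta(x)+u$.
\end{proof}

Iterating, we obtain:
\begin{cor}\label{cor:push}
  Let $u\in\fa N$. For every $k$, the $\T_\Gamma$-orbit of $ux$ contains
  an element $u'x$ with $u'\in\fd\fa^kN$. In particular, if $\fa$ is
  nilpotent, then $ux\in\T_\Gamma x$.
\end{cor}

\subsection{Central action}
\begin{prop}\label{prop:central}
  Assume $[S,G]\le C$. If $u\in\fa N$ and $ux$ is admissible, then
  $ux\in\T_\Gamma x$.
\end{prop}
\begin{proof}
  The elements of $S$ are central in $R$. By Corollary~\ref{cor:push} and
  the mobility of $S$, we may assume $u\in\sum_{i=1}^r(a_i-1)\fd N$, where
  each $a_i\in S$ lies in a $(\Gamma\cup\{x\})$-complement. We argue by
  induction on $r$, the case $r=0$ being trivial. Put $a=a_1$, $t=a-1$ and
  $J=\sum_{i\ge2}(a_i-1)R$, and write
  \[u=v+u',\qquad v=\sum_k\tau_ktu_k,\qquad
    \tau_k\in\fd,\quad u_k\in N,\quad u'\in J\fd N.\]

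  There is a derivation $\eta$ with $\eta(x)=1$ and
  $\eta(\Gamma)=\eta(a)=0$, and a derivation $\xi_0$ with $\xi_0(ux)=1$
  and $\xi_0(\Gamma)=0$. Put $\xi=\eta-\xi_0\,\eta(v)$. Then
  \[\xi(\Gamma)=0,\qquad\xi(ux)\in1+J,\qquad\xi(a)\in tR.\]

  Choose a finite set $Y\supseteq\Gamma\cup\{x\}$ such that $\gen Y$
  contains $a$, $u$ and the $u_k$. Choose distinct letters $z_y\notin Y$,
  for $y\in Y$, and put $c_y=[a,z_y]\in C$. By~\eqref{eq:comm},
  $\xi(c_y)=t\xi(z_y)-(z_y-1)\xi(a)$. We may thus change $\xi$ and $\eta$
  on the letters $z_y$ so that $\xi(c_y)=t\xi(y)$ and $\eta(c_y)=0$. By
  Lemma~\ref{lem:star}, the elements $w_k=\sum_{y\in Y}u_k*_yc_y$ then
  satisfy $\xi(w_k)=\xi(tu_k)$ and $\eta(w_k)=0$.

  Put $w=\sum_k\tau_kw_k\in\fd N$. Proposition~\ref{prop:transv} applies
  to both $1+\tv\xi{(w-v)}$ and $1-\tv\eta w$. The first maps $ux$ to
  $(w+u'')x$, with $u''=u'+(\xi(ux)-1)(w-v)\in J\fd N$. The second maps
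  $(w+u'')x$ to $(u''-\eta(u'')w)x$. Since $u''-\eta(u'')w\in J\fd N$,
  the induction hypothesis applies.
\end{proof}

\section{Clopen matchings}\label{ss:match}
In this \S, $G$ is any group with a locally finite normal subgroup $E$
such that $G/E$ is nilpotent. It acts, not necessarily freely, on a
compact totally disconnected Hausdorff space $\Omega$. For clopen sets,
we write $W\preceq U_1\sqcup\dots\sqcup U_m$ if $W$ has an injection into
the abstract disjoint union of the $U_i$ which, on each piece of a finite
clopen partition, is an element of $G$ mapping into one of the $U_i$.

Fix a clopen set $U$ and an integer $n\ge1$, and put $M=2n^{2n+1}$. A
point $\omega\in U$ is \emph{crowded} if $|E\omega\cap U|\ge M$. The
crowded points form an open set.

\begin{prop}\label{prop:match}
  Let $U_1,\dots,U_{2n}$ be clopen sets such that, for each $i$, the set
  $U$ is covered by $n$ translates of $U_i$. Then
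  \begin{enumerate}
  \item every clopen set $W$ of crowded points satisfies
    $W\preceq\bigsqcup U_i$;
  \item there is a clopen set $U'\subseteq U$ with
    $U'\preceq\bigsqcup U_i$, such that the $G$-orbit of each point of
    $U\setminus U'$ contains a crowded point.
  \end{enumerate}
\end{prop}

For each $i$, choose a map $\pi_i:U\to U_i$ that is given by elements of
$G$ on at most $n$ clopen pieces. Its fibres have at most $n$ points.
Partition $U$ into at most $n^{2n}$ clopen \emph{cells}, on each of
which every $\pi_i$ is given by one element of $G$.

\begin{proof}[Proof of (1)]
  Each point of $W$ has a clopen neighbourhood with $M$ disjoint
  $E$-translates inside $U$. By compactness, there are therefore a finite
  subgroup $L\le E$ and a finite $L$-invariant partition of $\Omega$ into
  clopen \emph{atoms} with the following properties: $W$ and the cells
  are unions of atoms, and every $L$-orbit of atoms that meets $W$ has at
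  least $M$ atoms inside $U$.

  In each such orbit, form as many disjoint $n$-tuples of atoms as
  possible, each tuple within one cell. Fewer than $n\cdot n^{2n}=M/2$
  atoms inside $U$ are left over, so at least half of them are used. Let
  $W_0$ be the union of the first members of all the tuples. Then
  $W\preceq W_0\sqcup\dots\sqcup W_0$, with $2n$ terms. It remains to show
  $W_0\preceq U_i$ for each $i$.

  Since $E$ is normal, the $n$ sets $\pi_i(O)$, for $O$ in a given tuple,
  are $E$-translates of each other. Choose a finite subgroup $L'\le E$
  realizing all these translations, and a finite $L'$-invariant clopen
  partition such that $U_i$ and all the $\pi_i(O)$ are unions of its
  parts. Fix an $L'$-orbit of parts, and let $\nu(V)$ count those of its
  members that are contained in $V$. Then
  \[n\sum_{O\text{ first in a tuple}}\nu(\pi_iO)
    =\sum_{O\text{ in a tuple}}\nu(\pi_iO)\le n\,\nu(U_i),\]
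  by the bound on the fibres of $\pi_i$. So, orbit by orbit, we may move
  the parts of the sets $\pi_i(O)$ with $O\subseteq W_0$ to distinct parts
  of $U_i$.
\end{proof}

Consider the bipartite graph with left vertices $U$, right vertices
$\bigsqcup U_i$, and an edge $(\omega,i)$ from $\omega$ to
$\pi_i(\omega)\in U_i$. A matching is \emph{clopen} if it is a clopen
subset of $U\times\{1,\dots,2n\}$. Given a matching, orient its edges
from right to left, and the other edges from left to right. An
\emph{augmenting path} is a directed path from an unmatched left vertex
to an unmatched right vertex.

\begin{lem}\label{lem:hk}
  For every $s\ge1$ there is a clopen matching that has no augmenting path
  of length less than $s$.
\end{lem}
\begin{proof}
  For $s=1$ take the empty matching. Consider a matching that works for
  $s$; its augmenting paths of length $s$ have no repeated vertex. Label
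  each edge $(\omega,i)$ by $i$ and the cell of $\omega$. For each of the
  finitely many sequences of $s$ labels, the starting points of augmenting
  paths with these labels form a clopen set, and the vertices of such a
  path are fixed translates of its starting point. By compactness, these
  sets split into finitely many clopen parts, such that the paths of any
  one part are pairwise vertex-disjoint. Go through the parts in turn,
  and keep the paths that avoid all paths kept earlier; this is a clopen
  condition. Reversing the kept paths gives a new clopen matching.

  Let $d(v)$ be the old directed distance from the set of unmatched left
  vertices to $v$. It increases by one at each step of a kept path, and is
  at least $s$ on unmatched right vertices. A new augmenting path of
  length at most $s$ must therefore increase $d$ by one at each step. So
  it has length $s$, uses no reversed edge, and was already augmenting. By
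  construction it shares a vertex with a kept path. That vertex is now
  matched by a reversed edge, which the new path has to use. This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}(2)]
  Consider the finitely many elements of $G$ that define the $\pi_i$. Let
  $\beta(r)$ be the number of cosets of $E$ that contain a word of length
  at most $r$ in them and their inverses. Since $G/E$ is nilpotent,
  $\beta$ is bounded by a polynomial. Choose $\ell$ with
  $2^\ell\ge M\beta(2\ell)$, take a clopen matching with no augmenting
  path of length less than $2\ell$, and let $U'$ be its set of matched
  left vertices.

  Let $\omega\in U\setminus U'$, and let $V_t$ be the set of left vertices
  at directed distance at most $2t$ from $\omega$. Left degrees equal $2n$
  and right degrees are at most $n$, so $V_t$ has at least $2|V_t|$
  neighbours. For $t<\ell$, all of them are matched, with partners in
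  $V_{t+1}$. Hence $|V_\ell|\ge2^\ell$. As $V_\ell$ meets at most
  $\beta(2\ell)$ orbits of $E$, it contains a crowded point.
\end{proof}

\section{Coprime action}\label{ss:remote}
We return to the setting of~\S\ref{ss:transv}, and assume in addition:
\begin{equation}\label{eq:coprime}
  \begin{minipage}{0.85\textwidth}
    $G$ is (locally finite)-by-nilpotent, $pN=0$, and $a^q\in C$ for all
    $a\in S$, where $p$ and $q$ are distinct primes.
  \end{minipage}
\end{equation}
The image of $S$ generates a commutative subring of $R$. We identify the
idempotents of this subring with the clopen subsets of their Stone space
$\Omega$, on which $G$ acts by conjugation. For $a\in S$, put
\[e_a=1-q^{-1}(1+a+\dots+a^{q-1}).\]
This is an idempotent that generates the same ideal of the subring as
$a-1$, and $e_{ab}\le e_a\vee e_b$.

\begin{defn}
  An element $\rho\in R$ is \emph{$Y$-remote} if $\rho=\zeta(c)$ for some
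  $c\in C$ and some derivation $\zeta$ that vanishes on $Y$. It is
  \emph{remote} if it is $Y$-remote for every finite $Y$.
\end{defn}
Left and right multiples of $Y$-remote elements are $Y$-remote. For sums,
we have the following two lemmas.

\begin{lem}\label{lem:sum}
  Let $e$ be a remote idempotent, and let $Y$ be finite.
  \begin{enumerate}
  \item There is $c\in C$ such that every derivation can be changed
    outside $Y$ so as to take any prescribed value in $eR$ at $c$.
  \item If $\rho$ is $Y$-remote, then so is every element of $\rho+ReR$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Write $e=\zeta(c)$ with $\zeta(Y)=0$, and replace $c$ by $e\cdot c$.
  Then $\xi(c)\in eR$ for every derivation $\xi$, and (1) follows by
  adding a right multiple of $\zeta$ to $\xi$. For (2), write
  $\rho=\xi(c_0)$ with $\xi(Y)=0$, and apply (1) to a finite set
  $Y'\supseteq Y$ with $c_0\in\gen{Y'}$. We may arrange $\xi(c)=e\mu'$,
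  and then $\xi(c_0\,(\mu\cdot c))=\rho+\mu e\mu'$. Repeat.
\end{proof}

\begin{lem}\label{lem:greedy}
  Let $f,f'$ be $Y$-remote clopen subsets of $\Omega$. Then $f\vee f'$ is
  covered by finitely many translates of a single $Y$-remote clopen set.
\end{lem}
\begin{proof}
  We select greedily, as in the usual construction of markers. Write
  $f=\zeta(c)$ and $f'=\zeta'(c')$, with $\zeta(Y)=\zeta'(Y)=0$. Choose a
  finite symmetric set $T\subset G$, containing $1$, whose span in $R$
  contains $\zeta(c')$ and $\zeta'(c)$. Put
  $f^*=f'\prod_{g\in T}(1-{}^gf)$. Then $fgf^*=f^*gf=0$ for all $g\in T$.
  So the derivation $\zeta f+\zeta'f^*$ takes the value $f+f^*$ at
  $(f\cdot c)(f^*\cdot c')$. The $T$-translates of $f+f^*$ cover
  $f\vee f'$.
\end{proof}

\begin{prop}\label{prop:remote}
  Every element of $\fa$ is remote.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:sum}(2), it suffices to prove that $U=e_a$ is remote
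  for each $a\in S$. Choose a finite set $Y_0$ with $a\in\gen{Y_0}$. Write
  $a=b_1\cdots b_r$, with $b_j\in S$ in a $Y_0$-complement $K_j$. Let
  $\zeta_j$ be the derivation that vanishes on $Y_0$ and equals
  $k\mapsto k-1$ on $K_j$. Then $\zeta_j([a,b_j])=(a-1)(b_j-1)$, so
  $e_ae_{b_j}$ is $Y_0$-remote. These sets cover $U$. By
  Lemma~\ref{lem:greedy}, there are an integer $n\ge1$ and a clopen set
  $f=\zeta(c)$, with $\zeta(Y_0)=0$, such that $n$ translates of $f$ cover
  $U$. We may assume that $c\in\gen{Y_0\cup Z}$ and that $\zeta$ vanishes
  outside $Z$, for some finite set $Z$ of letters disjoint from $Y_0$. We
  use this $n$ to define the crowded points of $U$.

  Let $Y$ be any finite set of letters. Permutations of $X$ that fix $Y_0$
  act on $G$, $R$ and $\Omega$, and fix $U$. Use them to move $Z$ to $2n$
  pairwise disjoint sets that avoid $Y$. We obtain clopen sets
  $U_i=\zeta'_i(c_i)$ with $\zeta'_i(Y)=0$ and $\zeta'_i(c_j)=0$ for
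  $i\ne j$, such that $n$ translates of each $U_i$ cover $U$. Every sum
  $\sum_i\mu_iU_i\mu'_i$ is $Y$-remote, being the value of
  $\sum_i\zeta'_i\mu'_i$ at $\prod_i\mu_i\cdot c_i$.

  It follows that every clopen set $W\preceq\bigsqcup U_i$ is $Y$-remote.
  Indeed, let $W=\sum_kW_k$ be a clopen partition with
  ${}^{g_k}W_k\le U_{i(k)}$, these translates being disjoint for equal
  values of $i(k)$. Then $W=\sum_i\mu_iU_i\mu'_i$ for
  \[\mu_i=\sum_{i(k)=i}W_kg_k^{-1},\qquad\mu'_i=\sum_{i(k)=i}g_kW_k.\]

  The notion of crowded point does not depend on $Y$. So
  Proposition~\ref{prop:match}(1) shows that every clopen set of crowded
  points is remote. Now, given $Y$, take $U'$ as in
  Proposition~\ref{prop:match}(2); it is $Y$-remote. By compactness,
  $U-U'$ is covered by finitely many translates of clopen sets of crowded
  points, so it lies in the ideal of $R$ that these sets generate. By
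  Lemma~\ref{lem:sum}(2), $U$ is $Y$-remote.
\end{proof}

\begin{prop}\label{prop:coprime}
  Assume~\eqref{eq:coprime}. If $u\in\fa N$ and $ux$ is admissible, then
  $ux\in\T_\Gamma x$.
\end{prop}
\begin{proof}
  By Corollary~\ref{cor:push}, we may assume $u=\sum_k\tau_ku_k$ with
  $\tau_k\in\fd$ and $u_k\in\fa N$. Let $\eta=\partial_x$, and let $\xi$
  be a derivation with $\xi(ux)=1$ and $\xi(\Gamma)=0$. Choose a finite
  set $Y\supseteq\Gamma\cup\{x\}$ such that $\gen Y$ contains $u$ and the
  $u_k$. All the $\partial_y(u_k)$ lie in $\fa=\sum_{a\in S}Re_a$. Hence
  there is an idempotent $e\in\fa$, a join of finitely many $e_a$, with
  $\partial_y(u_k)e=\partial_y(u_k)$ for all $k$ and all $y\in Y$.

  By Proposition~\ref{prop:remote}, $e$ is remote. Apply
  Lemma~\ref{lem:sum}(1) once for each $y\in Y$, each time to a finite set
  that contains $Y$ and the letters of the elements found earlier. This
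  gives elements $c_y\in C$, and changes of $\xi$ and $\eta$ outside $Y$,
  such that $\xi(c_y)=e\,\xi(y)$ and $\eta(c_y)=0$. By
  Lemma~\ref{lem:star} and~\eqref{eq:chain}, the elements
  $w_k=\sum_{y\in Y}u_k*_yc_y$ satisfy $\xi(w_k)=\xi(u_k)$ and
  $\eta(w_k)=0$.

  Put $w=\sum_k\tau_kw_k$. The transvection $1+\tv\xi{(w-u)}$ maps $ux$ to
  $wx$, and the transvection $1-\tv\eta w$ maps $wx$ to $x$.
  Proposition~\ref{prop:transv} applies to both.
\end{proof}

\section{Proofs of the main theorems}\label{ss:proofs}
\subsection{Theorem~\ref{thm:C}}
The group $G/G'$ is mobile in itself. By Proposition~\ref{prop:derived}
and induction, $G^{(i)}/G^{(i+1)}$ is mobile in $G/G^{(i+1)}$ for all
$i$. As $G$ is soluble, Lemma~\ref{lem:mobile}(2) shows that every
$G^{(i)}$ is mobile.\qed

\subsection{Theorem~\ref{thm:A}}
By Theorem~\ref{thm:bm} and Lemma~\ref{lem:flp}, it suffices to prove
that the free group $G$ of countably infinite rank in $\fV$ lifts. The
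subgroup $E=\gamma_{s+1}(G)$ belongs to $\fU$. It is soluble of finite
exponent, and hence locally finite.

We first refine the derived series. For $i\ge1$ and
$D=G^{(i)}/G^{(i+1)}$, put $D_0=D$ and $D_{j+1}=[G,D_j]$. Then $D_s$ lies
in the image of $E$, so its exponent is a product $p_1\cdots p_r$ of
primes. We continue with $p_1D_s\ge p_1p_2D_s\ge\dots\ge0$. By
Theorem~\ref{thm:C} and Lemma~\ref{lem:mobile}, this produces a series of
mobile subgroups
\[G=S_0\ge S_1=G'\ge S_2\ge\dots\ge S_\ell=1\]
in which each factor $S_i/S_{i+1}$ is central in $G/S_{i+1}$, or is
abelian of prime exponent with $S_i\le ES_{i+1}$.

We show by induction on $\ell$ that every free group of a subvariety of
$\fU\fN_s$ with such a series lifts. If $\ell=1$, then $G$ is abelian,
and Theorem~\ref{thm:bm} applies. Otherwise put $N=S_{\ell-1}\le G'$; the
group $G/N$ lifts. We now prove that $G/[S_i,N]$ lifts, for
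$i=0,1,\dots,\ell$ in turn. The last case is our claim.

For $i=0$, replace $G$ by $G/[G,N]$. Then $G$ acts trivially on $N$, so
derivations are homomorphisms and vanish on $N\le G'$; that is, $\ft=0$.
Since $G/N$ lifts, every admissible element can be moved by $\T_\Gamma$
to the form $ux$ with $u\in N$. Lemma~\ref{lem:push}, with $S=G$ and
$k=0$, then moves it to $x$.

If $N$ is central in $G$, we are done. We may thus assume that $N\le E$
and $pN=0$ for a prime $p$. To pass from $i$ to $i+1$, replace $G$ by
$G/[S_{i+1},N]$ and put $S=S_i$. Then $S'\le S_{i+1}\le C$. Since
$G/[S,N]$ lifts, we need only consider admissible elements $ux$ with
$u\in[S,N]=\fa N$. There are three cases.
\begin{itemize}
\item If $S/S_{i+1}$ is central, apply Proposition~\ref{prop:central}.
\item If $S/S_{i+1}$ has prime exponent $q\ne p$, apply
  Proposition~\ref{prop:coprime}.
\item In the remaining case, $S/S_{i+1}$ has exponent $p$ and
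  $S=(S\cap E)S_{i+1}$. Let $k$ bound the class of the nilpotent groups in
  $\fU$. Take $a_1,\dots,a_k\in S\cap E$ and $v\in N$. They generate a
  finite subgroup of $E$, which acts on $N$ through a $p$-group. A Sylow
  $p$-subgroup of it contains $v$, and induces the same group of
  automorphisms of $N$. Its class is at most $k$, so
  $(a_1-1)\cdots(a_k-1)v=0$. Therefore $\fa^k=0$, and
  Corollary~\ref{cor:push} applies.\qed
\end{itemize}

\subsection{Theorem~\ref{thm:B}}
Complete the primitive system to a basis of the group of rank $r$, and
extend the resulting automorphism to $G$ by the identity. We have just
shown that $\fV$ has the finitary lifting property. So some finitary
automorphism of $F$ agrees with it, in $G$, on the first $r$ letters.
This automorphism of $F$ restricts to an automorphism of the free factor
on the first $r'$ letters, for $r'$ large enough.\qed

\section{Examples and limits}\label{ss:examples}
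\subsection{Varieties covered}
Let $K$ be a finite soluble group. A finite $p$-group in the variety
generated by $K$ is a section of a power of a Sylow $p$-subgroup of $K$,
so its class is bounded. This variety may therefore serve as $\fU$, and
Theorem~\ref{thm:A} applies to the variety generated by $K\wr P$ for
every nilpotent group $P$. For non-abelian $K$, the group $K\wr\Z$ has
derived length at least $3$; it is not nilpotent-by-abelian unless $K$ is
nilpotent.

If $m_1,\dots,m_r$ are pairwise coprime, then all nilpotent groups in
$\fA_{m_1}\cdots\fA_{m_r}$ are abelian, so this product may also serve as
$\fU$. For distinct primes $m_i$, it contains an iterated wreath product
of cyclic groups of Fitting length $r$.

\subsection{\boldmath The variety $\fA_p\fA_q\fA$}
Here Proposition~\ref{prop:remote} can be seen without matchings. Take
$N=\fA_q(G')$ and $S=G'$. Let $b\in G'\cap\gen Y$, and write
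$e=e_b=\mu(b-1)$. Choose distinct letters $y,z\notin Y$, and put
$g=yzy^{-1}$. The elements $gb^iz^{-1}$ lie in $G'$, so
\[c=\prod_{i=0}^{q-1}(q^{-1}\mu)\cdot[b,gb^iz^{-1}]\]
lies in $C$. For every derivation $\zeta$ that vanishes on $Y$,
formula~\eqref{eq:comm} gives
\[\zeta(c)=e(1-g)\,\zeta(y)+e\big(y-g(1-e)z^{-1}\big)\,\zeta(z).\]
The choice $\zeta(z)=y^{-1}$ and $\zeta(y)=-(1-e)z^{-1}y^{-1}$ yields
$\zeta(c)=e$.

\subsection{What is left open}
The results of \S\ref{ss:mobile} and \S\ref{ss:transv} need no assumption
on exponents. The hypothesis on $\fU$ ensures that each abelian factor
acts on $N$ centrally, unipotently or coprimely. The variety
$\fA_p\fA_p\fA$, and a fortiori $\fA^3$, has a factor that acts in none
of these ways. The idempotents $e_a$ are then unavailable, and I do not
know whether all automorphisms are tame in infinite rank.

\end{document}
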